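\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\H{{\mathscr H}}
\def\eps{\varepsilon}
\def\ed{{\varepsilon,\delta}}
\def\id{\operatorname{id}}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{mainthm}{Theorem}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the Almgren minimality of\\[3pt] products of simplex-skeleton cones}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\large\textbf{Abstract.}}
\medskip

Let $S_k\subset\R^k$ be the cone over the $(k-2)$-skeleton of a regular $k$-simplex. Huang, Liang and Zhang \cite{HLZ} recently showed that $S_m\times S_n$ is Almgren minimal for all $m,n\geq2$. We give a short proof of their theorem from the area formula and the Brouwer degree.

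The key observation is that a random choice of signs selects an entire Lipschitz graph inside $S_m\times S_n$. After a deformation, the points that this graph covers an odd number of times still project onto almost all of its base plane. We average over the signs and conclude with $2ab\leq a^2+b^2$. The proof uses no currents, comass or operator norms, and no volume is computed.

\setcounter{section}{-1}
\section{Introduction}

Almgren \cite{Al76} modelled soap films by closed sets whose Hausdorff measure no compactly supported Lipschitz deformation can lower. The singularities of such sets are described by minimal cones. In $\R^3$ the two-dimensional ones are the plane, the $\Y$ cone and the tetrahedral cone $\T$, and Taylor \cite{Ta} showed that they give the local structure of soap films. In higher dimensions few examples are known.

One family comes from Lawlor and Morgan \cite{LM94}. They used paired calibrations, also introduced by Brakke \cite{Br91}, to show that the cone $S_k\subset\R^k$ over the $(k-2)$-skeleton of a regular $k$-simplex centered at the origin is minimal. Here $S_2$ is the one-dimensional $\Y$ and $S_3=\T$. David \cite{DJT} asked whether products of minimal sets are minimal. Liang proved this for $\Y\times\Y$ \cite{YXY}, and for certain products of a paired calibrated set with a calibrated hypersurface \cite{product2}. Huang, Liang and Zhang then settled the case of any two simplex-skeleton cones, including $\T\times\T$.

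\begin{mainthm}[{\cite[Theorems 1 and 2]{HLZ}}]\label{main}
Let $m,n\geq2$ and $d=m+n-2$. Then $S_m\times S_n$ is a $d$-dimensional Almgren minimal cone in $\R^m\times\R^n$.
\end{mainthm}

The difficulty is that a deformation may send many faces onto one set, whose measure is counted only once. In \cite{HLZ} this is handled with currents modulo two. All $\Z_2$ combinations of facets are used to build test currents, whose products are projected onto suitable planes. The sum of the resulting inequalities is bounded pointwise through a comass computation, a frame identity and a norm estimate for signed incidence matrices. The constant is then matched with explicit volumes of simplices.

We keep two ideas of that proof. Our test surfaces and projection directions are those of \cite{HLZ}, up to truncation and scaling. As there, overlaps are controlled by the fact that a nonzero $\Z_2$-linear functional equals one half of the time. The remaining steps are replaced by three observations.

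\begin{enumerate}
\item Each test surface is an entire Lipschitz graph, given by one formula. A deformation therefore induces a self-map of $\R^d$, and counting preimages replaces the theory of currents.
\item The weighted Jacobian of the projection equals $2$ on every graph, and every face is selected with probability $1/4$. This gives the sharp constant in any ball, with no volume to compute.
\item On a competitor the weighted Jacobian is at most $|Pu|\,|Pu'|$, where $P$ is the normal projection and $u,u'$ are the projection directions. The two factors decouple, and the pointwise estimate reduces to $2ab\leq a^2+b^2$ and $\operatorname{tr}P=2$.
\end{enumerate}

The argument also shows that the complete family of \cite{HLZ} is not needed. For $\T\times\T$, nine coordinate projections can replace its $49$ projections. We work directly with deformations, and do not discuss the larger spanning class through which \cite{HLZ} passes.

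Some ingredients are older. The mod two decomposition of a competitor for a product is due to Liang \cite{YXY}. Summing projections is a classical way to bound unoriented area; see Morgan \cite{Mo84}. Our use of $2ab\leq a^2+b^2$ is the usual proof of Schur's test, which appears in \cite{HLZ} in operator form.

Section~\ref{sec:prelim} recalls the definition and two standard facts, and illustrates the method on $\T$. Section~\ref{sec:graphs} constructs the graphs. Section~\ref{sec:estimates} proves the two estimates, and Section~\ref{sec:minimality} combines them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and minimal sets}

We write $\H^d$ for Hausdorff measure, $\#A$ for cardinality and $\mathbf 1_A$ for an indicator function. The symbol $\E$ denotes the average over a finite set of signs.

\begin{defn}\label{def:minimal}
An Almgren deformation in $\R^N$ is a continuous family of maps $\varphi_t:\R^N\to\R^N$, $0\leq t\leq1$, such that $\varphi_0=\id$, $\varphi_1$ is Lipschitz, and one closed ball $B$ contains all the sets $W_t=\{x:\varphi_t(x)\neq x\}$ and $\varphi_t(W_t)$. A closed set $E$ of locally finite $\H^d$ measure is Almgren minimal if
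\[
\H^d(E\setminus\varphi_1(E))\leq\H^d(\varphi_1(E)\setminus E)
\]
for every such deformation.
\end{defn}

\subsection{Two elementary facts}

We use the area formula in the following form \cite[Theorem 2.91]{AFP}. If $A$ is a Borel subset of a $d$-rectifiable set and $p$ is a Lipschitz map with tangential Jacobian $J_dp$, then
\begin{equation}\label{eq:area}
\int\#\bigl(A\cap p^{-1}(y)\bigr)\,d\H^d(y)=\int_AJ_dp\,d\H^d.
\end{equation}

\begin{lem}\label{lem:area}
Let $M\subset\R^{d+2}$ be $d$-rectifiable, and let $P_x$ be the orthogonal projection onto its normal plane at $x$, defined almost everywhere. Let $u,u'$ be nonzero orthogonal vectors, and let $\pi$ be the orthogonal projection onto $\{u,u'\}^\perp$. For every Borel set $A\subset M$,
\[
|u|\,|u'|\,\H^d(\pi(A))\leq\int_A|P_xu\wedge P_xu'|\,d\H^d(x),
\]
with equality if $\pi$ is injective on $A$.
\end{lem}

\begin{proof}
Let $\tau_1,\dots,\tau_d$ be an orthonormal basis of the tangent plane at $x$. The number $|\tau_1\wedge\dots\wedge\tau_d\wedge u\wedge u'|$ does not change if each $\tau_i$ is replaced by $\pi(\tau_i)$, so it equals $|u|\,|u'|\,J_d\pi$. Nor does it change if $u,u'$ are replaced by $P_xu,P_xu'$, so it also equals $|P_xu\wedge P_xu'|$. Now apply \eqref{eq:area}.
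\end{proof}

\begin{lem}\label{lem:degree}
Let $h:\R^d\to\R^d$ be Lipschitz and equal to the identity outside a bounded set. For almost every $y$, the number $\#h^{-1}(y)$ is finite and odd.
\end{lem}

\begin{proof}
By Rademacher's theorem and \eqref{eq:area}, for almost every $y$ the map $h$ has an invertible differential at each $z\in h^{-1}(y)$. For small $w\neq0$ we then have $|h(z+w)-y-Dh(z)w|<|Dh(z)w|$. Thus $z$ is isolated in the compact set $h^{-1}(y)$, and the local Brouwer degree of $h$ at $z$ is that of $Dh(z)$, namely $\pm1$. These finitely many local degrees add up to the degree of $h$ on a large ball \cite[Chapter 1]{De}. That degree is $1$, since $h=\id$ on the boundary of the ball.
\end{proof}

\subsection{The tetrahedral cone as a union of three graphs}\label{subsec:tetra}

This subsection is only an illustration. Place the vertices of the tetrahedron at $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. Then $\T$ is the union of the graph
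\[
2x_1=|x_2+x_3|-|x_2-x_3|
\]
and of the two graphs obtained by permuting the coordinates cyclically. Each sector of $\T$ lies in exactly two of them.

Deform $\T$, and count the preimages of a typical image point in each graph. The total is even, so at most two of the three counts are odd. By Lemma~\ref{lem:degree}, the odd points of each graph still project onto almost all of its coordinate plane. The Jacobians of two coordinate projections add up to at most $\sqrt2$, with equality on $\T$. Summing the three projected areas therefore shows that the area has not decreased. We now run this argument on a product.

\section{The family of graphs in a simplex-skeleton cone}\label{sec:graphs}

Let $k\geq2$. We identify $\R^k$ with
\[
X_k=\{(x_0,\dots,x_k)\in\R^{k+1}:x_0+\dots+x_k=0\}.
\]
The orthogonal projections $v_0,\dots,v_k$ of the basis vectors $e_0,\dots,e_k$ onto $X_k$ are the vertices of a regular simplex centered at $0$. The cone $S_k$ consists of the points $\sum t_iv_i$ with all $t_i\geq0$ and at least two $t_i$ equal to zero. For $x\in X_k$, we have $x=\sum t_iv_i$ exactly when $t_i-x_i$ is independent of $i$. Hence
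\[
S_k=\{x\in X_k:\ \min\nolimits_ix_i\text{ is attained at two or more indices}\},
\]
which is the familiar description of a tropical hyperplane. Up to a finite union of cones of dimension at most $k-2$, it is the disjoint union of the open faces
\[
K_{ij}=\{x\in X_k:x_i=x_j<x_l\text{ for all }l\neq i,j\},\qquad i<j.
\]
The vector $\nu_{ij}=(e_i-e_j)/\sqrt2$ is a unit normal to $K_{ij}$ in $X_k$.

Choose $\eps\in\{-1,1\}^{k+1}$ uniformly at random. We need only one property of this choice:
\begin{equation}\label{eq:half}
\parbox{0.83\textwidth}{a product of coordinates of $\eps$, with repetitions allowed, is either identically $1$ or equal to $-1$ with probability $1/2$; the second case holds for $\eps_i\eps_j$ when $i\neq j$.}
\end{equation}
Set
\[
u_\eps=\sum_i\eps_iv_i,\qquad
D_\eps=\Bigl\{x\in X_k:\min_{\eps_i=1}x_i=\min_{\eps_i=-1}x_i\Bigr\},
\]
with $D_\eps=\emptyset$ if all the signs agree. The set $D_\eps$ is closed.

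\begin{lem}\label{lem:graph}
$1^\circ$ If the signs do not all agree, then $u_\eps\neq0$, and the orthogonal projection $D_\eps\to u_\eps^\perp\subset X_k$ is a bijection with Lipschitz inverse.

$2^\circ$ We have $D_\eps\subset S_k$. If $\eps_i\neq\eps_j$, then $K_{ij}\subset D_\eps$ and $|u_\eps\cdot\nu_{ij}|=\sqrt2$. If $\eps_i=\eps_j$, then $K_{ij}\cap D_\eps=\emptyset$.

$3^\circ$ For every $x\in X_k$, $\E\,(u_\eps\cdot x)^2=|x|^2$.
\end{lem}

\begin{proof}
$1^\circ$ Let $\phi(x)=\min_{\eps_i=1}x_i-\min_{\eps_i=-1}x_i$. The coordinates of $u_\eps$ are the $\eps_i$ minus a common constant, so $\phi(x+tu_\eps)=\phi(x)+2t$. Hence $u_\eps\neq0$, and each line parallel to $u_\eps$ meets $D_\eps=\{\phi=0\}$ exactly once. The inverse of the projection is the Lipschitz map $y\mapsto y-\frac12\phi(y)u_\eps$.

$2^\circ$ A point lies in $D_\eps$ exactly when its smallest coordinate is attained at indices of both signs. Also $u_\eps\cdot\nu_{ij}=(\eps_i-\eps_j)/\sqrt2$.

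$3^\circ$ We have $u_\eps\cdot x=\sum\eps_ix_i$, and $\E\,\eps_i\eps_j=0$ for $i\neq j$.
\end{proof}

\section{Odd multiplicities in the product and the two estimates}\label{sec:estimates}

\subsection{The odd sets}

We regard $X_m$ and $X_n$ as orthogonal subspaces of $X_m\times X_n\simeq\R^{d+2}$, and use primes for objects in the second factor. Choose independent sign vectors $\eps$ and $\delta$ for the two factors, and set
\[
E=S_m\times S_n,\qquad \Sigma_\ed=D_\eps\times D'_\delta\subset E.
\]
Call a point of $E$ \emph{regular} if it lies in some $K_{ij}\times K'_{ab}$. The other points form an $\H^d$-null set. By Lemma~\ref{lem:graph}\,$2^\circ$, for $z\in K_{ij}\times K'_{ab}$,
\begin{equation}\label{eq:member}
z\in\Sigma_\ed\quad\Longleftrightarrow\quad\eps_i\neq\eps_j\ \text{ and }\ \delta_a\neq\delta_b.
\end{equation}

Fix a closed ball $B$ and a Lipschitz map $f:\R^{d+2}\to\R^{d+2}$ with $f=\id$ outside $B$. The set $F=f(E\cap B)$ is compact and $d$-rectifiable, with finite measure. Let $P_x$ be the orthogonal projection onto its normal plane at $x$. Define
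\[
N_\ed(x)=\#\bigl(\Sigma_\ed\cap B\cap f^{-1}(x)\bigr),\qquad
O_\ed=\{x\in F:N_\ed(x)\text{ is finite and odd}\}.
\]
The set $O_\ed$ is Borel. Indeed, $\{N_\ed\geq p\}$ is the union over $r\in\mathbb N$ of the compact sets of points having $p$ preimages in $\Sigma_\ed\cap B$ at mutual distances at least $1/r$.

\subsection{The projection estimate}

\begin{lem}\label{lem:projection}
For all $\eps$ and $\delta$,
\[
2\,\H^d(\Sigma_\ed\cap B)\leq\int_{O_\ed}|P_xu_\eps|\,|P_xu'_\delta|\,d\H^d(x).
\]
\end{lem}

\begin{proof}
Write $\Sigma,N,O,u,u'$ without indices. We may assume that $\Sigma\neq\emptyset$. Let $\pi$ be the orthogonal projection onto the $d$-plane $V=\{u,u'\}^\perp$. By Lemma~\ref{lem:graph}\,$1^\circ$ in each factor, $\pi|_\Sigma$ has a Lipschitz inverse $\sigma:V\to\Sigma$.

The Lipschitz map $h=\pi\circ f\circ\sigma:V\to V$ is the identity outside the compact set $Q=\pi(\Sigma\cap B)$. So for $y\in Q$, all points of $h^{-1}(y)$ lie in $Q$, and
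\[
\#h^{-1}(y)=\#\{z\in\Sigma\cap B:\pi(f(z))=y\}=\sum_{x\in\pi^{-1}(y)}N(x).
\]
By Lemma~\ref{lem:degree}, this sum is finite and odd for almost every $y\in Q$, and then one of its terms is odd. Thus $\pi(O)$ contains almost all of $Q$.

On a face $K_{ij}\times K'_{ab}$ contained in $\Sigma$, the normal components of $u$ and $u'$ are $\pm\sqrt2\,\nu_{ij}$ and $\pm\sqrt2\,\nu'_{ab}$. Their exterior product has norm $2$. We apply Lemma~\ref{lem:area} first to $\Sigma\cap B$, on which $\pi$ is injective, and then to $O\subset F$:
\[
2\,\H^d(\Sigma\cap B)=|u|\,|u'|\,\H^d(Q)\leq|u|\,|u'|\,\H^d(\pi(O))\leq\int_O|P_xu\wedge P_xu'|\,d\H^d(x).
\]
Finally, $|P_xu\wedge P_xu'|\leq|P_xu|\,|P_xu'|$.
\end{proof}

\subsection{The pointwise estimate}

\begin{lem}\label{lem:pointwise}
For $\H^d$-almost every $x\in F$,
\[
\E\Bigl[\mathbf 1_{O_\ed}(x)\,|P_xu_\eps|\,|P_xu'_\delta|\Bigr]\leq\frac12.
\]
\end{lem}

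\begin{proof}
For almost every $x\in F$, the set $E\cap B\cap f^{-1}(x)$ is finite by \eqref{eq:area}, and it consists of regular points because $f$ maps null sets to null sets. Fix such an $x$ at which $P=P_x$ is defined. List these preimages as $z_s\in K_{i_sj_s}\times K'_{a_sb_s}$. By \eqref{eq:member},
\[
(-1)^{N_\ed(x)}=\prod_{s\,:\,\delta_{a_s}\neq\delta_{b_s}}\eps_{i_s}\eps_{j_s}.
\]
For fixed $\delta$ the right side is a product of coordinates of $\eps$. So by \eqref{eq:half}, $x\in O_\ed$ for at most half of the $\eps$. Symmetrically, for fixed $\eps$, $x\in O_\ed$ for at most half of the $\delta$. Since $|Pu_\eps|$ does not depend on $\delta$, and $|Pu'_\delta|$ does not depend on $\eps$,
\begin{align*}
\E\Bigl[\mathbf 1_{O_\ed}(x)\,|Pu_\eps|\,|Pu'_\delta|\Bigr]
&\leq\tfrac12\,\E\Bigl[\mathbf 1_{O_\ed}(x)\,|Pu_\eps|^2\Bigr]+\tfrac12\,\E\Bigl[\mathbf 1_{O_\ed}(x)\,|Pu'_\delta|^2\Bigr]\\
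&\leq\tfrac14\bigl(\E\,|Pu_\eps|^2+\E\,|Pu'_\delta|^2\bigr).
\end{align*}
Let $(\xi_1,\xi_1'),(\xi_2,\xi_2')\in X_m\times X_n$ be an orthonormal basis of the normal plane. By Lemma~\ref{lem:graph}\,$3^\circ$,
\[
\E\,|Pu_\eps|^2+\E\,|Pu'_\delta|^2=\bigl(|\xi_1|^2+|\xi_2|^2\bigr)+\bigl(|\xi_1'|^2+|\xi_2'|^2\bigr)=2.\qedhere
\]
\end{proof}

\section{Almgren minimality of $S_m\times S_n$}\label{sec:minimality}

\subsection{Proof of Theorem~\ref{main}}

The set $E$ is a finite union of closed $d$-dimensional polyhedral cones. Take an Almgren deformation with its ball $B$, and apply Section~\ref{sec:estimates} to $f=\varphi_1$. By \eqref{eq:member} and \eqref{eq:half}, each regular point of $E$ lies in $\Sigma_\ed$ with probability $1/4$. Averaging Lemma~\ref{lem:projection} and using Lemma~\ref{lem:pointwise}, we get
\begin{align*}
\tfrac12\,\H^d(E\cap B)&=\E\bigl[2\,\H^d(\Sigma_\ed\cap B)\bigr]\\
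&\leq\int_F\E\Bigl[\mathbf 1_{O_\ed}(x)\,|P_xu_\eps|\,|P_xu'_\delta|\Bigr]\,d\H^d(x)\leq\tfrac12\,\H^d(F).
\end{align*}
Since $f(B)\subset B$ and $f=\id$ outside $B$, we have $F=f(E)\cap B$ and $f(E)\setminus B=E\setminus B$. Subtracting the finite number $\H^d(E\cap F)$ from both sides of $\H^d(E\cap B)\leq\H^d(F)$ gives
\[
\H^d(E\setminus f(E))\leq\H^d(f(E)\setminus E).
\]
This proves the theorem.\qed

\subsection{Remarks on smaller families and on more factors}

The distribution of the signs entered only through \eqref{eq:half}. This property holds for the uniform distribution on any subgroup of $\{-1,1\}^{k+1}$ on which no two coordinates agree identically, because a product of coordinates is a homomorphism to $\{-1,1\}$. The Hadamard code gives such a subgroup with at most $2k$ elements. Take the least $r$ with $2^r\geq k+1$, choose distinct $c_0,\dots,c_k\in\Z_2^r$, and let $\eps_i=(-1)^{g\cdot c_i}$ for $g\in\Z_2^r$.

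Thus fewer than $4mn$ graphs suffice, in place of the $(2^m-1)(2^n-1)$ test currents of \cite{HLZ}. For $k=3$ this construction gives the three graphs of Subsection~\ref{subsec:tetra}, so $\T\times\T$ needs only nine projections onto coordinate $4$-planes. For $\Y\times\Y$ it gives the nine test surfaces of \cite{YXY}.

Our proof says nothing about three or more factors. An example in \cite[Subsection 5.9]{HLZ} shows that the corresponding pointwise estimate then fails for general multiplicities.

\end{document}
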